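# Multi-spin quantum discord and the critical surface of the XYZ model at finite temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal measurement for the thermal quantum discord of many spins in the spin-1/2 XYZ model on any bipartite lattice. It consists in measuring every spin along the axis of the strongest coupling. We prove this at all temperatures for any set of spins and any integer Rényi index $k\ge2$. For the von Neumann entropy we prove it at all temperatures for any two spins, and at high temperatures for the global discord of blocks of any size. In each case the discord is analytic except where the two largest couplings have equal modulus, which for the chain is the whole quantum critical surface. There its slope jumps by an amount at least proportional to the number of measured spins, so the cusp survives in the discord per site of an infinite chain.

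---

A quantum phase transition (QPT) is a qualitative change in the ground state of a many-body system, which takes place when a coupling crosses a critical point (CP) [1]. Experiments, however, are performed at temperatures $T>0$. For a chain with short-range interactions the free energy is then analytic [2], and thermodynamics shows at most a crossover. One would like a property of the thermal state that remains singular at the CP and nowhere else.

Werlang, Trippe, Ribeiro, and Rigolin [3] found such a property for the XXZ chain. They showed numerically that the quantum discord (QD) [4] of two neighboring spins has cusps at the CPs $\Delta=\pm1$ for $T>0$, as it does for $T=0$ [5]. Later numerical work treated external fields and other detectors built from a pair of spins [6,7]. Ref. [7] also notes that symmetry forces the relevant two-point functions to have equal modulus at $\Delta=\pm1$. Which of them dominates on each side follows from an inequality of Fröhlich and Ueltschi [8]. That inequality is not strict, so it does not by itself give a cusp.

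Much less is known beyond pairs, because QD then requires a minimization over two angles for each measured spin, and computing QD is NP-complete in general [9]. The global QD of Rulli and Sarandy [10] has been minimized numerically for thermal chains of about ten spins [11]. It has also been computed for XXZ blocks of up to 18 spins at $T=0$, by scanning a common measurement axis [12]. We know of no earlier solution of this minimization for thermal Heisenberg blocks of arbitrary size.

In this Letter we solve it, allowing a different measurement direction at every site. The solution holds for three independent couplings and in any dimension. It turns the observation of Ref. [3] into a theorem valid at every temperature and distance, and it extends that observation from two CPs to the entire critical surface of the XYZ chain. It also yields a signal that grows with the number of measured spins. The main new tools are a bound on networks of replicated spins, obtained from an Euler tour, and a high-temperature stability estimate that is uniform in the anisotropy.

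The XYZ Hamiltonian is

$$
H=\sum_{\langle ij\rangle}\left(J_x\sigma_i^x\sigma_j^x+J_y\sigma_i^y\sigma_j^y+J_z\sigma_i^z\sigma_j^z\right),\qquad J\neq0, \tag{1}
$$

where the sum runs over the bonds of a finite connected bipartite graph $G$ with degrees at most $g$. The state is $\rho=e^{-\beta H}/Z$, with $\beta=1/T$.

Let $\mathcal C$ be the set of couplings for which the two largest $|J_a|$ are equal. The exact solution of the chain identifies $\mathcal C$ as its critical surface [13], a fact we use only to interpret the results. The XXZ line $J=(1,1,\Delta)$ lies in $\mathcal C$ for $|\Delta|\le1$ and leaves it at $\Delta=\pm1$.

Let $\rho_X$ be the reduced state of a set $X$ of at least two spins, and let $A\subseteq X$ be nonempty. Each spin $i\in A$ is measured along a unit vector $\mathbf n_i$. With $P_s=\prod_{i\in A}(1+s_i\mathbf n_i\cdot\boldsymbol\sigma_i)/2$ and $s_i=\pm1$, the state after the measurement is $\Pi_{\mathbf n}\rho_X=\sum_sP_s\rho_XP_s$. The discord of index $k$ is [14]

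$$
Q_k=\min_{\mathbf n}F_k(\mathbf n),\qquad F_k(\mathbf n)=S_k(\Pi_{\mathbf n}\rho_X)-S_k(\rho_X). \tag{2}
$$

Here $S_k(\varrho)=\ln(\operatorname{Tr}\varrho^k)/(1-k)$, and $S_1$ is the von Neumann entropy.

All one-spin states are maximally mixed. Hence $Q_1$ is the QD of Refs. [3,4] when $|A|=1$, and the global QD [10] when $A=X$. The minimizer of $F_2$ is also that of the geometric discord [15]. We write $F_k(z)$ when all spins in $A$ are measured along $z$, and likewise for $x$.

We can now state the results. Label the axes so that $|J_z|\ge|J_x|\ge|J_y|$, and put

$$
K=\beta|J_z|,\qquad \theta=1-|J_x/J_z|,\qquad r=\max_{i\in A}\operatorname{dist}(i,X\setminus\{i\}).
$$

Thus $\theta=0$ exactly on $\mathcal C$. Call $X$ a *block* if any two of its sites are joined by a shortest path of $G$ that lies in $X$. Intervals of an open chain, boxes of a hypercubic lattice, and $G$ itself are blocks. We treat three cases:

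- **(a)** $k\ge2$ is an integer, and $A$, $X$, and $T>0$ are arbitrary.
- **(b)** $k=1$, $X$ consists of any two spins, and $T>0$ is arbitrary.
- **(c)** $k=1$, $A=X$ is a block, and $K<K_0$, where $K_0>0$ depends only on $g$.

**Theorem 1.** *In each case, every choice of directions satisfies*

$$
F_k(\mathbf n)-F_k(z)\ \ge\ \eta\,\theta\sum_{i\in A}\left(1-|n_i^z|\right). \tag{3}
$$

*In case (a) one may take*

$$
\eta=\frac{\min(K,1)^{2r}\,e^{-4kgK(r+1)}}{2(k-1)(g+1)^{2r+1}}. \tag{4}
$$

*In case (b) one may take half the value for $k=2$, and in case (c) $\eta=K^2/8$. Consequently $Q_k=F_k(z)$, and off $\mathcal C$ this is the only optimal measurement.*

**Theorem 2.** *In each case $Q_k$ is real analytic in $J$ off $\mathcal C$. At any point of $\mathcal C$, multiply one of the couplings of largest modulus by $1+t$. Then*

$$
\partial_tQ_k\big|_{t=0^-}-\partial_tQ_k\big|_{t=0^+}\ \ge\ \eta\,|A|. \tag{5}
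$$

*The same holds for a finite set $X$ in the infinite chain.*

*For an open chain of $N$ spins, all of them measured, the limit $q_k=\lim_{N\to\infty}Q_k/N$ exists in cases (a) and (c). It is real analytic off $\mathcal C$, and on $\mathcal C$ its slope drops by at least $\eta$. In case (c) the drop is $K^2[1+O(K)]$.*

For the quantity studied in Ref. [3], case (b) gives cusps at $\Delta=\pm1$ for every $T>0$. The proof also shows that there is no other singularity along the XXZ line.

Entanglement cannot do the same. Above a temperature independent of the size of $G$, the state $\rho$ is fully separable [16], whereas (5) continues to hold.

To understand why the strongest axis is optimal, we begin with case (a). A rotation by $\pi$ of one sublattice about a coordinate axis reverses the other two couplings. It preserves each $|n_i^a|$, so we may assume

$$
H=-\sum_{\langle ij\rangle}\sum_a\tilde J_a\sigma_i^a\sigma_j^a,\qquad \tilde J_z\ge\tilde J_x\ge|\tilde J_y|.
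$$

Consider the bond operators

$$
O=\tfrac12\left(1+\lambda_x\sigma^x\sigma^x+\lambda_y\sigma^y\sigma^y+\sigma^z\sigma^z\right). \tag{6}
$$

Let $O_1,O_2,O_3$ correspond to $(\lambda_x,\lambda_y)=(1,1),(1,-1),(0,0)$. In the $z$ basis, $O_1$ is the swap, $O_2=\sum_{s,s'}|ss\rangle\langle s's'|$, and $O_3=\sum_s|ss\rangle\langle ss|$. Up to a constant, each bond contributes $\sum_p\alpha_pO_p$ to $-H$, where

$$
\alpha_1=\tilde J_x+\tilde J_y,\qquad \alpha_2=\tilde J_x-\tilde J_y,\qquad \alpha_3=2(\tilde J_z-\tilde J_x).
$$

These numbers are nonnegative, with $\beta\sum_p\alpha_p=2K$ and $\beta\alpha_3=2K\theta$.

As in the random loop representations of Tóth, Aizenman and Nachtergaele, and Ueltschi [17], the Dyson series expresses $e^{-\beta H}$ as a constant times an average of time-ordered products of the $O_p$. The average is over independent Poisson processes of *links* of type $p$, with rate $\alpha_p$, on each bond during the time interval $[0,\beta]$.

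We insert this representation into each of the $k$ replicas in

$$
M(\mathbf n)=\operatorname{Tr}(\Pi_{\mathbf n}\rho_X)^k=\sum_s\operatorname{Tr}(P_s\rho_X)^k .
$$

Each configuration $\omega$ of links gives a closed tensor network. Outside $X$ the world line of a spin closes within each replica. At a site of $X$ it runs through all replicas in turn. Links of types 1 and 2 only reconnect wires.

The remaining tensors, which we call *vertices*, have the form

$$
\sum_{s=0,1}u_{1,s}\otimes\cdots\otimes u_{2m,s}, \tag{7}
$$

where $\{u_{l,0},u_{l,1}\}$ is an orthonormal basis for each leg $l$. A link of type 3 is a vertex with four legs, all in the $z$ basis. A measured spin is a vertex with $2k$ legs, in the eigenbasis of $\mathbf n_i\cdot\boldsymbol\sigma$ or its complex conjugate.

The key fact is that *a connected closed network of such vertices has modulus at most 2*. A closed wire without vertices has value 2. Otherwise all degrees are even, so the network has an Euler tour. At each vertex the tour groups the legs into $m$ pairs $(l_j,l'_j)$ of entrance and exit. Choose signs $\epsilon_1,\dots,\epsilon_m$ uniformly subject to $\prod_j\epsilon_j=1$. The average of $\prod_j\epsilon_j^{s_j}$ is 1 if all $s_j$ agree and 0 otherwise. Therefore (7) is the average of

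$$
\bigotimes_{j=1}^m\Big(\sum_{s=0,1}\epsilon_j^{\,s}\,u_{l_j,s}\,u_{l'_j,s}^{\mathsf T}\Big).
$$

Every factor is a unitary $2\times2$ matrix. With independent signs at different vertices, the value of the network becomes an average of traces of products of unitaries, multiplied in the order of the tour. Each such trace has modulus at most 2, as claimed.

Let $v_{\mathbf n}(\omega)$ be the value of the whole network and $\kappa(\omega)$ its number of components. If all measurements are along $z$, each component carries one free binary label, so $v_z=2^\kappa$. Let $\mathbb E$ denote expectation in the Poisson measure reweighted by $2^\kappa$. Then

$$
\frac{M(\mathbf n)}{M(z)}=\mathbb E\!\left[\frac{v_{\mathbf n}}{2^{\kappa}}\right],\qquad |v_{\mathbf n}|\le2^\kappa . \tag{8}
$$

This already proves that $z$ is optimal.

To obtain (3) we exhibit local configurations on which (8) is strict. For $i\in A$, take a shortest path $\gamma_i$ to a nearest other site $j\in X$. Its length is $\ell\le r$, and its interior avoids $X$. Let $\bar\gamma_i$ be the set of bonds touching it, so that $|\bar\gamma_i|\le g(\ell+1)$. Let $\mathcal E_i$ be the following event:

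- each bond of $\gamma_i$ carries exactly one link in replica 1 and exactly one in replica 2;
- the link on the first bond in replica 1 has type 3;
- there are no other links on $\bar\gamma_i$.

On $\mathcal E_i$ the path is disconnected from the rest of the network. Tracing out an interior spin forces equal Pauli indices on its two bonds, whatever the time order. Replicas 1 and 2 thus reduce to operators of the form (6) on $\{i,j\}$, whose $\lambda$'s are the products of those along the path. Replica 1 gives $O_3$. Replica 2 gives an operator $O$ with $\Lambda=\operatorname{diag}(\lambda_x,\lambda_y,1)$ of norm 1. The other replicas give multiples of the identity.

Up to a factor independent of $\mathbf n$, the path therefore has the value

$$
\operatorname{Tr}\left[(\Pi_{\mathbf n}O_3)\,O\right]=
\begin{cases}1+(n_i^z)^2,& j\notin A,\\[2pt]
1+n_i^zn_j^z\;\mathbf n_i\cdot\Lambda\mathbf n_j,& j\in A.\end{cases}
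$$

This equals 2 for the $z$ measurement and has modulus at most $1+|n_i^z|$ in general. The path thus contributes a factor of modulus at most $1-(1-|n_i^z|)/2$ to the ratio in (8).

Next we bound the probability of $\mathcal E_i$. Adding a link changes $\kappa$ by at most one. Indeed, a link of type 3 identifies two wires, which lowers $\kappa$ by 0 or 1, and a link of type 1 or 2 becomes one of type 3 when its two wires are identified.

Condition on all links outside $\bar\gamma_i$. Relative to the empty configuration on $\bar\gamma_i$, one with $\nu$ links has weight between $2^{-\nu}$ and $2^\nu$. Under the Poisson measure, $\nu$ has mean $\mu=2kK|\bar\gamma_i|$, the mean of $2^\nu$ is $e^\mu$, and $\mathcal E_i$ has probability $e^{-\mu}\theta(2K)^{2\ell}$. The conditional probability of $\mathcal E_i$ is consequently at least

$$
\theta K^{2\ell}e^{-2\mu}\ \ge\ \theta\min(K,1)^{2r}e^{-4kgK(r+1)}\equiv p_0 . \tag{9}
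$$

Greedy coloring splits $A$ into at most $(g+1)^{2r+1}$ classes whose members are at mutual distance at least $2r+2$. Within a class $A'$ the sets $\bar\gamma_i$ are disjoint. Applying (9) successively in (8), we get

$$
\frac{M(\mathbf n)}{M(z)}\le\prod_{i\in A'}\Big[1-\frac{p_0}{2}\left(1-|n_i^z|\right)\Big].
$$

Choose the class with the largest sum of $1-|n_i^z|$ and take logarithms. This gives (3) and (4).

Case (b) follows from case (a). Invariance under global rotations by $\pi$ gives $\rho_X=(1+\sum_ac_a\sigma_i^a\sigma_j^a)/4$, the family of states treated by Luo [18]. Put $\hat c=\operatorname{diag}(c_x,c_y,c_z)$. After the measurement the eigenvalues are $(1\pm c)/4$, each occurring twice. Here $c=|\hat c\,\mathbf n_i|$ if only $i$ is measured, and $c=|\mathbf n_i\cdot\hat c\,\mathbf n_j|$ if both spins are. The entropies of the measured state are

$$
S_2=\ln4-\ln(1+c^2),\qquad S_1=\ln4-\sum_{m\ge1}\frac{c^{2m}}{2m(2m-1)} .
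$$

Case (a) with $k=2$ shows that $c\le|c_z|$. Hence

$$
F_1(\mathbf n)-F_1(z)\ge\tfrac12\left(c_z^2-c^2\right)\ge\tfrac12\left[F_2(\mathbf n)-F_2(z)\right],
$$

which is (3).

For larger sets the von Neumann entropy is not determined by $S_2$, and case (c) needs a different argument. By a sublattice rotation we now write

$$
-\beta H=b\sum_{\langle ij\rangle}\boldsymbol\sigma_i\cdot U\boldsymbol\sigma_j,\qquad b=\pm K,\qquad U=\operatorname{diag}(u_x,u_y,1),
$$

with $u_a=|J_a/J_z|$. Put $W=1-U$ and $d_{ij}=1-(\mathbf n_i\cdot U\mathbf n_j)^2$. We shall prove

$$
F_1(\mathbf n)-F_1(z)=\frac{K^2}{2}\,[1+O(K)]\sum_{\langle ij\rangle\subset X}d_{ij}. \tag{10}
$$

Here and below, the constants in $O(\cdot)$ and those denoted by $C$ depend only on $g$. The error in (10) must be a relative one, since the leading term is degenerate on $\mathcal C$.

We first record two elementary bounds. Choose the relative sign of $\mathbf n_i$ and $\mathbf n_j$ so that $\tau=\mathbf n_i\cdot U\mathbf n_j\ge0$, and let $\boldsymbol\delta=\mathbf n_i-\mathbf n_j$. Then $d_{ij}\ge1-\tau$ and

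$$
2(1-\tau)=\boldsymbol\delta\cdot U\boldsymbol\delta+\mathbf n_i\cdot W\mathbf n_i+\mathbf n_j\cdot W\mathbf n_j .
$$

Since $\boldsymbol\delta\cdot W\boldsymbol\delta$ is at most twice the sum of the last two terms,

$$
|\mathbf n_i-\mathbf n_j|^2\le4d_{ij},\qquad \mathbf n_i\cdot W\mathbf n_i+\mathbf n_j\cdot W\mathbf n_j\le2d_{ij}. \tag{11}
$$

Moreover $\mathbf n_i\cdot W\mathbf n_i\ge\theta(1-|n_i^z|)$, and every site of $X$ belongs to a bond of $X$. For small $K_0$, (10) therefore implies (3) with $\eta=K^2/8$.

To prove (10), retain only a set $B$ of bonds, with sites $V(B)$, and give each bond its own strength $b_{ij}$. With $\operatorname{tr}$ the normalized trace, define

$$
\Xi_B(s)=\operatorname{tr}\Big[e^{\sum_Bb_{ij}\boldsymbol\sigma_i\cdot U\boldsymbol\sigma_j}\prod_{i\in X}(1+s_i\mathbf n_i\cdot\boldsymbol\sigma_i)\Big].
$$

Let $\Xi_B^0$ be the same expression without the product, and put

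$$
w_B=\Xi_B/\Xi_B^0,\qquad D_B=2^{-|X|}\sum_sw_B(s)\ln w_B(s).
$$

For the full bond set with all $b_{ij}=b$, we have $D_B=|X|\ln2-S_1(\Pi_{\mathbf n}\rho_X)$.

We allow complex parameters with $|b_{ij}|<b_0$, $|\mathbf n_i|<2$, and $U$ symmetric with $\|U\|<2$. Expand the exponential and group the terms by the set of bonds they contain. This writes $\Xi_B$ as a sum over families of site-disjoint connected bond sets, called polymers, with multiplicative weights.

Each factor $1+s_i\mathbf n_i\cdot\boldsymbol\sigma_i$ has normalized trace norm less than 3. So a polymer with $\ell$ bonds has weight of modulus at most $[9(e^{18b_0}-1)]^\ell$. At most $g^{2\ell}$ such polymers contain a given site.

The Kotecký–Preiss theorem [19] applies if, for every site, the sum of $|\text{weight}|\,e^{\text{number of sites}}$ over the polymers containing it is at most 1. It then gives an analytic logarithm with $|\ln\Xi_B|\le|V(B)|$. The hypothesis holds for a small $b_0=b_0(g)$, both for $\Xi_B$ and for $\Xi^0_B$. Thus $D_B$ is analytic and $|D_B|\le C^{|B|}$.

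Now set

$$
\Phi_B=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}D_{B'},\qquad\text{so that}\qquad D_B=\sum_{B'\subseteq B}\Phi_{B'} .
$$

The function $D_B$ is additive over connected components, so $\Phi_B=0$ unless $B$ is connected and touches $X$. Also, $\Phi_B$ vanishes whenever one of the $b_{ij}$ in $B$ does.

Put all $b_{ij}=b$. The average of $w_B$ over $s$ is 1, and

$$
w_B=1+b\sum s_is_j\,\mathbf n_i\cdot U\mathbf n_j+O(b^2),\qquad
D_B=\frac{b^2}{2}\sum(\mathbf n_i\cdot U\mathbf n_j)^2+O(b^3).
$$

In these two Taylor expansions, taken at fixed $B$, the sums run over the bonds of $B$ inside $X$. Let $R_B$ be $\Phi_B$ with its term of order $b^2$ removed. That term is present only when $B$ is a single bond of $X$. For $|B|=\ell$, the Schwarz lemma gives

$$
|R_B|\le M_\ell\equiv C^\ell\,(K/b_0)^{\max(3,\ell)} \tag{12}
$$

throughout the complex domain of the $\mathbf n_i$ and $U$.

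The function $R_B$ is invariant under each $\mathbf n_i\to-\mathbf n_i$. It is also invariant under simultaneous orthogonal transformations of $U$ and all $\mathbf n_i$. We claim that these symmetries imply

$$
|R_B(\mathbf n)-R_B(z)|\le CM_\ell\left(\varepsilon^2+\mathbf m\cdot W\mathbf m\right), \tag{13}
$$

whenever $\mathbf m$ is a unit vector and $|\mathbf n_i-\mathbf m|\le\varepsilon$ for all $i\in V(B)\cap X$. By Cauchy's estimates, derivatives of $R_B$ up to third order are bounded by $CM_\ell$ on $|\mathbf n_i|\le1$, $\|U\|\le1$. Variations of the directions are measured in the maximum norm over sites. We prove (13) in two steps.

First we replace all $\mathbf n_i$ by $\mathbf m$. We have $\mathbf n_i-\mathbf m=\mathbf t_i+O(\varepsilon^2)$, with $\mathbf t_i\perp\mathbf m$ and $|\mathbf t_i|\le\varepsilon$. Let $P=1-\mathbf m\mathbf m^{\mathsf T}$ and $U'=1-PWP$. The rotation by $\pi$ about $\mathbf m$ preserves $U'$ and reverses all $\mathbf t_i$. So the derivative of $R_B$ at $\mathbf m$ in the direction $\mathbf t$ vanishes when $U$ is replaced by $U'$. Since

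$$
\|U-U'\|\le2|W\mathbf m|\le2(\mathbf m\cdot W\mathbf m)^{1/2},
$$

Taylor's formula bounds the change in $R_B$ by $CM_\ell[\varepsilon^2+\varepsilon(\mathbf m\cdot W\mathbf m)^{1/2}]$.

Second we rotate $\mathbf m$ to $z$. By reflections we may take

$$
\mathbf m=(\cos\psi\sin\chi,\ \sin\psi,\ \cos\psi\cos\chi),\qquad 0\le\psi,\chi\le\pi/2 .
$$

Let $h(\psi,\chi)$ be the value of $R_B$ when all directions equal $\mathbf m$. It is even in $\psi$, and it is constant when $U=1$. Thus $|\partial_\psi^2h|\le CM_\ell(1-u_y)$, and

$$
|h(\psi,\chi)-h(0,\chi)|\le CM_\ell(1-u_y)\,m_y^2 .
$$

Similarly, $h(0,\chi)$ is even in $\chi$ and constant when $u_x=1$, so

$$
|h(0,\chi)-h(0,0)|\le CM_\ell(1-u_x)\sin^2\chi .
$$

We have $\sin^2\chi\le m_x^2+m_y^2$ and $u_x\ge u_y$. Both differences are therefore at most $CM_\ell\,\mathbf m\cdot W\mathbf m$, which proves (13).

For each contributing $B$ choose a root $i_0\in V(B)\cap X$. Let $d_B$ be the largest $d_{ij}$ among the bonds of $X$ within distance $\ell$ of the root. Because $X$ is a block, every site of $V(B)\cap X$ is joined to the root by at most $\ell$ of these bonds. Choose the signs of the $\mathbf n_i$ along a shortest-path tree so that (11) applies, and take $\mathbf m=\mathbf n_{i_0}$. Then $\varepsilon^2\le4\ell^2d_B$ and $\mathbf m\cdot W\mathbf m\le2d_B$.

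A given bond can supply $d_B$ for at most $C^\ell$ sets of size $\ell$. Equations (12) and (13) thus give, for small $K_0$,

$$
\sum_B|R_B(\mathbf n)-R_B(z)|\le CK^3\sum_{\langle ij\rangle\subset X}d_{ij}.
$$

Restoring the terms of order $b^2$ yields (10). This completes the proof of Theorem 1.

Theorem 2 expresses the exchange of the optimal axis on $\mathcal C$. For a fixed axis, $F_k$ is analytic in $J$ because $\rho_X$ is analytic and positive definite. This remains true in the infinite chain, whose Gibbs state is unique and faithful and has local expectations analytic in the couplings [2]. Inequality (3) passes to that limit because $\eta$ does not depend on the length of the chain. Off $\mathcal C$ the strongest axis is locally constant, so $Q_k$ is analytic there.

At a point of $\mathcal C$, call $z$ the axis whose coupling is scaled and $x$ another axis of largest modulus. For small $|t|$, Theorem 1 gives $Q_k=F_k(x)$ when $t\le0$ and $Q_k=F_k(z)$ when $t\ge0$. For $t\ge0$ it also gives

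$$
F_k(x)-F_k(z)\ge\eta\,|A|\,\frac{t}{1+t},
$$

and the left side vanishes at $t=0$. Differentiating at $t=0$ proves (5).

The same argument applies to $q_k$ once we know that $\lim F_k(z)/N$ exists and is analytic near every $J$ for which $z$ is a strongest axis, ties included. The unmeasured entropy per site is analytic by Ref. [2].

In case (c), the measured entropy per site tends to $\ln2-\sum_{\ell\ge1}\Phi_\ell$, where $\Phi_\ell$ belongs to an interval of $\ell$ bonds. By (12) this series converges uniformly in a complex neighborhood. Equation (10), with $d_{ij}=1-(1+t)^{-2}$, gives the stated drop $K^2[1+O(K)]$.

In case (a), up to explicit analytic terms and the factor $1/(1-k)$, we need the limit of $N^{-1}\ln Y_N$, where

$$
Y_N=\sum_s\big\langle s\big|\,e^{\beta\sum_{\langle ij\rangle}\sum_p\alpha_pO_p}\,\big|s\big\rangle^k .
$$

This is the integral of $2^\kappa$ over link configurations, with weight $\alpha_p\,dt$ for each link. The network factorizes at any bond that is empty in all replicas. Let $I_m$ be the contribution to $Y_m$ of configurations with no empty bond. With $Y_0=1$, we obtain

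$$
\sum_{N\ge0}Y_N\zeta^N=\frac1{1-I(\zeta)},\qquad I(\zeta)=\sum_{m\ge1}I_m\zeta^m .
$$

Let $\zeta_0>0$ be the radius of convergence of the left side. Since $Y_{N+N'}\ge Y_NY_{N'}$, we have $Y_N\le\zeta_0^{-N}$. By the argument leading to (9), a bond is empty with conditional probability at least $e^{-4kK}$. Hence

$$
I_m\le(1-e^{-4kK})^{m-1}\zeta_0^{-m}.
$$

So $I$ converges beyond $\zeta_0$, which forces $I(\zeta_0)=1$. Its coefficients are nonnegative and $I_1=2$. Therefore $\zeta_0$ is a simple zero of $1-I$, and the only zero in $|\zeta|\le\zeta_0$.

For complex rates within $\delta$ of the $\alpha_p$, the modulus of $I_m$ is at most its value at the rates $\alpha_p+\delta$. Each extra link at most doubles the weight, so this increase multiplies $Y_m$ by at most $e^{6k\beta\delta m}$. Consequently

$$
|I_m|\le\left(1-e^{-4kK-6k\beta\delta}\right)^{m-1}\left(e^{6k\beta\delta}/\zeta_0\right)^m .
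$$

For small $\delta$, the function $I$ is thus jointly analytic in the rates and in $\zeta$, on a disk of radius larger than $\zeta_0$. By Rouché's theorem the zero closest to the origin stays simple and depends analytically on the rates. So does $\lim N^{-1}\ln Y_N=-\ln\zeta_0$, including across $\alpha_3=0$. This completes the proof of Theorem 2.

The proof also shows what the cusp measures. It marks the exchange of the strongest axis at a point of enlarged symmetry, and it is present even for a single bond, which has no QPT. It locates the CPs of the XYZ chain because there the critical surface and this exchange coincide. On another lattice, identifying $\mathcal C$ with a QPT requires separate knowledge of the ground state.

Our results are restricted to spin 1/2 and zero field. For the von Neumann entropy of more than two spins they cover blocks at high temperature only, and we have not proved the corresponding statement at low temperature. The constant (4) is a lower bound and is not meant as an estimate of the size of the cusp.

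In summary, we solved the measurement optimization that defines the multi-spin thermal discord of the XYZ model. The solution covers all temperatures for integer Rényi indices $k\ge2$ and for the von Neumann discord of a pair, and high temperatures for the von Neumann global discord. In each case the singular set of the discord of the chain is exactly its quantum critical surface, and the jump in slope is extensive in the number of measured spins. When all spins of $X$ are measured, the cusp lies entirely in the smallest of three participation entropies [20], one for each coordinate axis. It can therefore be located from measurement statistics along those three axes, without tomography of the state.

---

[1] S. Sachdev, *Quantum Phase Transitions* (Cambridge University Press, 1999).

[2] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[3] T. Werlang, C. Trippe, G. A. P. Ribeiro, and G. Rigolin, Phys. Rev. Lett. **105**, 095702 (2010).

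[4] H. Ollivier and W. H. Zurek, Phys. Rev. Lett. **88**, 017901 (2001); L. Henderson and V. Vedral, J. Phys. A **34**, 6899 (2001).

[5] R. Dillenschneider, Phys. Rev. B **78**, 224413 (2008); M. S. Sarandy, Phys. Rev. A **80**, 022108 (2009).

[6] T. Werlang, G. A. P. Ribeiro, and G. Rigolin, arXiv:1104.1105; G. A. P. Ribeiro and G. Rigolin, arXiv:2304.02448.

[7] G. A. P. Ribeiro and G. Rigolin, arXiv:2406.10178.

[8] J. Fröhlich and D. Ueltschi, arXiv:1412.2534.

[9] Y. Huang, New J. Phys. **16**, 033027 (2014).

[10] C. C. Rulli and M. S. Sarandy, arXiv:1105.2548.

[11] S. Campbell, L. Mazzola, G. De Chiara, T. J. G. Apollaro, F. Plastina, Th. Busch, and M. Paternostro, arXiv:1301.7114.

[12] Z.-Y. Sun *et al.*, arXiv:1412.5285.

[13] R. J. Baxter, Ann. Phys. (N.Y.) **70**, 323 (1972); J. D. Johnson, S. Krinsky, and B. M. McCoy, Phys. Rev. A **8**, 2526 (1973).

[14] R. Rossignoli, N. Canosa, and L. Ciliberti, arXiv:1104.5678; G. M. Bosyk, G. Bellomo, S. Zozor, M. Portesi, and P. W. Lamberti, arXiv:1604.00329.

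[15] B. Dakić, V. Vedral, and Č. Brukner, Phys. Rev. Lett. **105**, 190502 (2010); J. Xu, arXiv:1205.0330.

[16] A. Bakshi, A. Liu, A. Moitra, and E. Tang, arXiv:2403.16850.

[17] B. Tóth, Lett. Math. Phys. **28**, 75 (1993); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, arXiv:1301.0811.

[18] S. Luo, Phys. Rev. A **77**, 042303 (2008).

[19] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[20] D. J. Luitz, F. Alet, and N. Laflorencie, arXiv:1308.1916. That work uses replicas to compute participation entropies in a fixed basis by Monte Carlo methods.
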